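\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Sc}{\Sigma_{\rm CGC}}
\newcommand{\Si}{\Sigma_{\rm ITMD}}
\newcommand{\So}{\Sigma_{\rm odd}}
\newcommand{\Se}{\Sigma_{\rm even}}

\title{Forward di-jets in p+Pb collisions beyond the small-$x$ improved TMD
factorization: leading corrections and a uniform error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the improved TMD (ITMD) formula for forward di-jets by its leading
genuine power corrections. They are obtained in closed form for Gaussian
targets, for all three channels and at finite $N_c$. For an anomalous
dimension $1/2<\gamma\le1$, we prove that the new formula reproduces the
leading-order Color Glass Condensate cross section with relative error
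$(Q_s/P_t)^{2\gamma}$ times one logarithm, uniformly in the di-jet imbalance.
The error of ITMD itself is $(Q_s/P_t)^{2\gamma-1}$. We also bound the latter
error for non-Gaussian targets, and we derive the resulting correction to
$R_{\rm pPb}$.
\end{abstract}

\section{Introduction}

A pair of jets at forward rapidity is produced when a large-$x$ parton crosses
the small-$x$ gluon field of the target. The transverse momentum imbalance
$k_t$ of the pair records the momentum taken from that field, which makes the
process a probe of gluon saturation. In the Color Glass Condensate (CGC)
\cite{CGC}, saturation depletes the back-to-back peak \cite{Marquet}, and
calculations of this kind describe the di-hadron correlations measured at RHIC
\cite{AM,LM}.

At the LHC the jet momenta $P_t$ are well above the saturation scale $Q_s$.
For this situation Ref.~\cite{Kotko} proposed the improved TMD (ITMD) formula,
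which joins TMD factorization \cite{DMXY} at small $k_t$ to High Energy
Factorization at large $k_t$. It was used in \cite{vH,Kutak} to predict a
strong suppression of the nuclear modification factor $R_{\rm pPb}$ for nearly
back-to-back jets. There it had the status of an interpolation, without an
error estimate.

It was later shown that ITMD is the part of the CGC amplitude which contains
all kinematic twists \cite{ABK}, and the rest was written exactly as a
two-gluon operator \cite{AB}. The size of this remainder has been studied by
power counting and numerically, for $gg\to q\bar q$ at large $N_c$ \cite{FMW}
and for deep inelastic scattering \cite{BMSS}. For the latter process the
twist-three operators are also known \cite{ABCM,MSTTY}; see \cite{CS} for a
review. To our knowledge, the leading correction to ITMD in p+A collisions has
not been given in closed form, and no error bound has been proved.

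The purpose of this article is to supply both. We reduce the remainder to a
single rational kernel and bound it without a model for the target. For
Gaussian targets we then extract its leading part, which gains one full power
of $Q_s/P_t$ in the uniform accuracy of the formula. Besides twist-three
distributions, this part contains a hard color-singlet exchange, which
dominates when the anomalous dimension $\gamma$ is below one. That mechanism is
known from diffractive di-jets \cite{NSS} and is contained in the nonlinear
$k_\perp$-factorization formulas of \cite{NSZZ}. Here we find that it limits
the accuracy of ITMD.

\section{The corrected ITMD formula for forward di-jets in dilute-dense
collisions}

A collinear parton $a$ produces massless partons $c$ and $d$, with rapidities
$y_{1,2}$, transverse momenta $p_{1,2}$ and light-cone fractions $z$ and
$\bar z=1-z$. The projectile and the target are probed at
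$x_{1,2}=(|p_1|e^{\pm y_1}+|p_2|e^{\pm y_2})/\sqrt s$. We treat transverse
vectors as \emph{complex numbers}, so that $k\cdot P={\rm Re}\,(kP^*)$, and set
\begin{equation}
k=p_1+p_2\,,\qquad P=\bar zp_1-zp_2\,.
\end{equation}
Writing $\mu$ for the hard scale $P_t$, we work in the domain
\begin{equation}
\epsilon\mu\le|p_1|,\,|p_2|,\,|P|\le\mu\,,
\label{dom}
\end{equation}
with $\epsilon>0$ fixed. The jets are thus hard and resolved, and $k$ is not
otherwise restricted.

The leading-order CGC cross section \cite{Marquet,DMXY,ABK} on a target of
area $S_\perp$ is
\begin{equation}
\frac{d\sigma}{dy_1dy_2d^2p_1d^2p_2}=\frac{\alpha_sS_\perp}{2\pi^2}
\sum_{a,c,d}\frac{x_1f_{a/p}(x_1)}{1+\delta_{cd}}\,
z\bar z\,{\cal P}_{ca}(z)\,\Sc\,,
\label{xs}
\end{equation}
where ${\cal P}_{ca}$ is the splitting function and $\Sc=\Sigma(K)$, with
\begin{align}
\Sigma(K)&=\frac{\langle\|M(K)\|^2+\|M(K^*)\|^2\rangle}{2(2\pi)^2S_\perp d_a}\,,
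&M(K)&=\int\frac{d^2q_1}{(2\pi)^2}\,K\;
\big(\tilde U_c(q_1)\otimes\tilde U_d(q_2)\big){\cal V}\,,\nonumber\\
K&=\frac{\theta(|\ell|-\Lambda)}{\ell}-\frac1P\,,
&\ell&=p_1-q_1=q_2-p_2\,.
\label{amp}
\end{align}
Here $\tilde U$ are Fourier transforms of Wilson lines, $d_a$ is the color
dimension of $a$, ${\cal V}$ is the color vertex normalized by
${\cal V}^\dagger{\cal V}=1$, and $\|M\|^2={\rm tr}\,M^\dagger M$. The cutoff
$\Lambda$ regulates the known infrared logarithm from independent scattering
of $c$ and $d$ \cite{LM}.

One has $p_1p_2-q_1q_2=\ell(p_2-q_1)$ and
$P(p_2-q_1)-p_1p_2=-\bar zq_1p_1-zq_2p_2$. Together these give
\begin{equation}
\frac1\ell-\frac1P=I+\frac{q_1q_2}{p_1p_2\,\ell}\,,\qquad
I=\frac{p_2-q_1}{p_1p_2}-\frac1P=-\frac{\bar zq_1}{Pp_2}-\frac{zq_2}{Pp_1}\,.
\label{id}
\end{equation}
Equivalently, $I=-\frac{q_1}{k}(\frac1P+\frac1{p_2})
-\frac{q_2}{k}(\frac1P-\frac1{p_1})$. This is the complex form of the
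kinematic-twist amplitude of \cite[Sec.~3]{ABK}, whose square was shown there
to give the ITMD formula in each channel. Hence $\Si=\Sigma(I)$, and all
genuine twists are contained in the kernel $q_1q_2/(p_1p_2\ell)$.

Our first result needs no model for the target. Take any ensemble of smooth
Wilson lines equal to one outside a bounded region. Let
$N(r_1,r_2)=1-{\rm Re\,tr}\,U(r_1)U^\dagger(r_2)/N_c$, and suppose that
\begin{equation}
\frac1{S_\perp}\int d^2b\,\langle N(b+r,b)^2\rangle\le(Q_s|r|)^{4\gamma}
\quad\text{for all }r\,,\qquad\tfrac12<\gamma\le1\,.
\label{hypA}
\end{equation}
Then, for fixed $z$ and $\Lambda\le\epsilon\mu/2$, the integral over the
domain (\ref{dom}) obeys
\begin{equation}
\int d^2p_1d^2p_2\,\Big(\sqrt{\Sc}-\sqrt{\Si}\Big)^2\le
C\Big(\frac{Q_s}{\mu}\Big)^{4\gamma}\ln\frac\mu\Lambda\,,
\label{resA}
\end{equation}
where $C$ depends only on $N_c$, $\gamma$ and $\epsilon$. In any bin where
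$\int\Si\gtrsim Q_s^2/\mu^2$, which is the usual weight of the back-to-back
peak, the relative error of ITMD at large $\mu$ is therefore at most of order
$(Q_s/\mu)^{2\gamma-1}\ln^{1/2}(\mu/\Lambda)$.

For our main result we take a homogeneous Gaussian target, with $\Sigma$
understood per unit area. The Wilson lines are
$U={\rm P}\exp\big(i\int_0^1dt\,A^eT^e\big)$, with
\begin{equation}
\langle A^e(t,r)A^{e'}(t',0)\rangle=\delta^{ee'}\delta(t-t')\hat f(r)\,,\qquad
\hat f(r)=\int d^2q\,f(q)e^{iq\cdot r}\,,\qquad\Gamma=\hat f(0)-\hat f\,.
\end{equation}
In units where $Q_s=1$, and with $[q]=(1+|q|^2)^{1/2}$, we assume that $f$ is
radial and that
\begin{equation}
C_0^{-1}\le[q]^{2+2\gamma}f(q)\le C_0\,,\qquad
[q]^{3+2\gamma}|\nabla f(q)|\le C_0\,,\qquad\tfrac12<\gamma\le1\,.
\label{hypB}
\end{equation}
The screened McLerran-Venugopalan model \cite{MV} has $\gamma=1$, while
geometric scaling corresponds to $\gamma\simeq0.63$ \cite{MT}.

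The channel enters through the Casimirs, in the combinations
\begin{equation}
\xi_1=1-\xi_2=\frac{C_a+C_c-C_d}{2C_a}\,,\qquad\kappa=\frac{C_c+C_d-C_a}2\,,
\end{equation}
and through the representations $\nu$ of the final pair. These have
$\Delta_\nu=C_\nu-C_a$ and the weights $w_\nu$ listed here:
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|l}
$a\to cd$&$\xi_1$&$\kappa$&$(\Delta_\nu,w_\nu)$\\\hline
$q\to qg$&$-\frac1{N_c^2-1}$&$\frac{N_c}2$&
$\big(N_c\pm1,\frac{N_c(N_c\pm2)}{4(N_c\pm1)}\big)$\\
$g\to q\bar q$&$\frac12$&$-\frac1{2N_c}$&
$\big(-N_c,\frac1{2N_c}\big)$, $\big(0,\frac{N_c^2-4}{4N_c}\big)$\\
$g\to gg$&$\frac12$&$\frac{N_c}2$&
$\big(-N_c,\frac{N_c}{N_c^2-1}\big)$, $\big(0,\frac{N_c}4\big)$,
$\big(N_c\pm2,\frac{N_c(N_c\pm3)}{4(N_c\pm1)}\big)$
\end{tabular}
\end{center}
Let $S=e^{-C_a\Gamma}$ be the dipole of the incoming parton, and let
$\Omega=\nabla^2\Gamma\sum_\nu w_\nu\int_0^1dt\,e^{-t\Delta_\nu\Gamma}$. With
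$\partial=-i(\partial_x+i\partial_y)$, we define real radial functions
$F,G,H,Y$ of $k$, and a tail integral $\tau$, by
\begin{equation}
\big\{F,\;G,\;k^2H,\;kY\big\}=\int\frac{d^2r}{(2\pi)^2}\,e^{-ik\cdot r}
\Big\{S,\;S\Omega,\;\frac{(\partial S)^2}S,\;\Omega\,\partial S\Big\}\,,\qquad
\tau(P)=\int_{|q|>|P|}\!\!d^2q\,f(q)\,.
\label{defs}
\end{equation}

For $k\ne0$, $\Lambda\le Q_s\le\epsilon\mu/4$ and momenta in (\ref{dom}), the
corrected formula is
\begin{equation}
\boxed{\;\Sc=\Si\,\big(1+O({\cal E})\big)+\So+\Se\,,\qquad
{\cal E}=\Big(\frac{Q_s}\mu\Big)^{2\gamma}\ln\frac\mu\Lambda\;}
\label{main}
\end{equation}
with
\begin{align}
\Si&=\frac1{|p_1|^2|p_2|^2}
\left(G+\frac{|(\xi_1-z)P+z\bar zk|^2}{|P|^2}\,|k|^2F\right),\label{itmd}\\
\So&=-\frac{2\,k\cdot P}{|P|^6}\Big\{(\xi_1-z)
\big(\kappa|P|^2\tau(P)F+\xi_1\xi_2|k|^2H\big)+(\xi_2-\xi_1)Y\Big\}\,,
\label{odd}\\
\Se&=\frac{\kappa^2\tau(P)^2}{|P|^2}\,F\,.\label{even}
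\end{align}
The constant in $O({\cal E})$ depends only on $N_c$, $\gamma$, $\epsilon$ and
$C_0$. The estimate is therefore pointwise and uniform, from $|k|\ll Q_s$ to
$|k|\sim P_t$.

Eq.~(\ref{itmd}) is the usual ITMD expression with two distributions per
channel, and the Gaussian forms of such distributions are known at finite
$N_c$ \cite{CKS}. What is new is Eqs.~(\ref{odd}) and (\ref{even}), together
with the error bound. The new terms need no input beyond the dipole. The
functions $H$ and $Y$ are of twist three, and the terms with $\tau$ are the
hard singlet exchange. The latter drop out for $g\to q\bar q$ at large $N_c$,
so the numerical comparison of \cite{FMW} was not sensitive to them.

\section{Analytical studies of the forward di-jet cross section}

We now prove Eqs.~(\ref{resA}) and (\ref{main}), and then turn to the nuclear
modification factor. The symbols $\lesssim$ and $\asymp$ denote one-sided and
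two-sided bounds up to constants.

\paragraph{Arbitrary targets.}
Since $\sqrt{\Sigma(K)}$ is a seminorm in $K$, the integrand of (\ref{resA})
is at most $\Sigma(K-I)$. By (\ref{id}),
\begin{equation}
p_1p_2\,(K-I)=\theta(|\ell|-\Lambda)\,\frac{q_1q_2}\ell
-\theta(\Lambda-|\ell|)\,(p_2-p_1+\ell)\,.
\label{rem}
\end{equation}
We estimate this by a dyadic decomposition, in which the threshold
$\gamma=1/2$ arises as it does for Young's integral \cite{Young}. The
conjugate kernel is treated in the same way.

Put $\|g\|_4^4=S_\perp^{-1}\int d^2b\,\langle\|g(b)\|^4\rangle$. As
$\|U(r_1)-U(r_2)\|^2=2N_cN(r_1,r_2)$, Eq.~(\ref{hypA}) gives
$\|U(\cdot+r)-U\|_4\lesssim(Q_s|r|)^\gamma$. The same holds for adjoint lines,
which are bilinear in fundamental ones. Let $\varphi$ be smooth and compactly
supported, with $\varphi(0)=0$. Multiplying $\tilde U$ by $\varphi(q/\lambda)$
convolves $U$ with a rapidly decreasing function of zero mean and width
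$1/\lambda$. Minkowski's inequality then gives
\begin{equation}
\|\varphi(-i\nabla/\lambda)U\|_4\lesssim(Q_s/\lambda)^\gamma\,.
\label{LP}
\end{equation}

Choose a smooth $\chi$ equal to 1 for $|q|\le1$ and to 0 for $|q|\ge2$. Split
the first term of (\ref{rem}) using the partition of unity made of
$\chi(\ell/\mu)$, labelled $\lambda=\mu$, and
$\chi(\ell/\lambda)-\chi(2\ell/\lambda)$ for $\lambda=2\mu,4\mu,\dots$. In the
piece $\lambda$ we have $|q_{1,2}|\le3\lambda$. So $q\tilde U(q)$ may be
replaced by $q\chi(q/3\lambda)\tilde U(q)$, the transform of a field
${\cal A}$ with $\|{\cal A}\|_4\lesssim\lambda(Q_s/\lambda)^\gamma$. This
piece of $p_1p_2M(K-I)$ equals
\begin{equation}
\int d^2r_1d^2r_2\,e^{-ip_1\cdot(r_1-r_2)-ik\cdot r_2}\,
\psi_\lambda(r_1-r_2)\,\big({\cal A}_c(r_1)\otimes{\cal A}_d(r_2)\big){\cal V}\,,
\end{equation}
where $\psi_\lambda$ is the inverse transform of the corresponding piece of
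$\theta(|\ell|-\Lambda)/\ell$. We bound its $L^2$ norm over momenta and
ensemble, divided by $S_\perp^{1/2}$.

For $\lambda=\mu$, Plancherel's theorem and the Cauchy-Schwarz inequality give
\[
\|\psi_\mu\|_{L^2}\|{\cal A}_c\|_4\|{\cal A}_d\|_4\lesssim
\mu^2(Q_s/\mu)^{2\gamma}\ln^{1/2}(\mu/\Lambda)\,.
\]
For $\lambda>\mu$ we use Plancherel's theorem in $k$ alone and then integrate
over $|p_1|\le\mu$. As $\|\psi_\lambda\|_{L^1}\lesssim1/\lambda$, the norm is
$\lesssim\mu\lambda(Q_s/\lambda)^{2\gamma}$. For $\gamma>1/2$ these norms add
up to $\lesssim\mu^2(Q_s/\mu)^{2\gamma}$. In the second term of (\ref{rem}),
both $|q_i|$ lie between $\epsilon\mu/2$ and $2\mu$. Then (\ref{LP}) applies
to both lines, and Plancherel's theorem gives
$\lesssim\mu\Lambda(Q_s/\mu)^{2\gamma}$. Dividing by $|p_1p_2|\asymp\mu^2$
proves (\ref{resA}).

\paragraph{Multiple-scattering series.}
From here on the target is Gaussian and $Q_s=1$. Let $T_1,T_2$ be the color
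generators of $c,d$, let $J=T_1+T_2$, and let $\Pi_a={\cal VV}^\dagger$. On the
range of $\Pi_a$ one has $T_1\cdot T_2=-\kappa$. With the lines truncated at
time $t$, define
\[
X=d_a^{-1}\big\langle\big(U_c(r_1)\otimes U_d(r_2)\big)\,\Pi_a\,
\big(U_c(r_1')\otimes U_d(r_2')\big)^\dagger\big\rangle\,.
\]
This matrix commutes with $J$, so the terms proportional to $\hat f(0)$ cancel
in the Gaussian average, leaving
\begin{equation}
\dot X=\Gamma(r_1-r_2)\,T_1\!\cdot\!T_2\,X+\Gamma(r_1'-r_2')\,X\,T_1\!\cdot\!T_2
-\sum_{i,j=1}^2\Gamma(r_i-r_j')\,T_i^eXT_j^e\,.
\label{ode}
\end{equation}
The correlator in (\ref{amp}) is $Z={\rm tr}\,X(1)$. Expanding the matrix
exponential in the values $\phi_1,\dots,\phi_6$ of $\hat f/\hat f(0)$ at the
six separations gives
\begin{equation}
Z=\sum_{n\in\mathbb N^6}c_n\prod_\alpha\phi_\alpha^{n_\alpha}\,,\qquad
|c_n|\le\frac{C^{1+|n|}}{\prod_\alpha n_\alpha!}\,.
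\end{equation}
Each factor $\phi_\alpha^{n_\alpha}$ is the characteristic function of a sum
of $n_\alpha$ independent kicks with density $f/\hat f(0)$. A term of the
series thus involves six independent isotropic momenta: $s$ and $s'$,
conjugate to $r_1-r_2$ and $r_2'-r_1'$, and $u_{ij}$, conjugate to $r_i-r_j'$.
With $v_i=u_{i1}+u_{i2}$ and $v_j'=u_{1j}+u_{2j}$, the momenta in the
amplitude and in its conjugate are
\[
q_1=v_1+s\,,\quad q_2=v_2-s\,,\qquad q_1'=v_1'+s'\,,\quad q_2'=v_2'-s'\,.
\]

Let $E_k$ be the expectation with $\delta^2(k-\sum u_{ij})$ inserted, and let
$\av{O}=\sum_nc_nE_k(O)$. Then $\Sc$ is the mean of $\av{KK'^*}$ and its
mirror image, where a prime denotes primed momenta. As (\ref{main}) is mirror
symmetric, it suffices to treat $\av{KK'^*}$. We do so term by term, and
$\lesssim$ now allows a factor $C^{1+|n|}$, which is summable against $c_n$.

A sum $s$ of $n\ge1$ kicks has a density obeying the upper bounds in
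(\ref{hypB}), and
\begin{equation}
{\rm Prob}(|s|>p)=n\,\tau(p)/\hat f(0)+O(p^{-1-2\gamma})\,,\qquad p\ge1\,.
\label{tail}
\end{equation}
Both facts follow by induction. In a convolution evaluated at $q$, one
argument has modulus at least $|q|/2$. After a smooth partition, we put the
pointwise bound and the derivative on the factor with the large argument, and
integrate the other. For (\ref{tail}), write $s=s_1+s_2$. A fixed $s_2$ with
$|s_2|\le p/2$ changes the probability of exceeding $p$ by
$O(|s_2|p^{-1-2\gamma})$, and $|s_2|$ has a finite mean because $\gamma>1/2$.
The same holds with $1\leftrightarrow2$. The case $|s_1|,|s_2|\le p/2$ does
not contribute, and the case $|s_1|,|s_2|>p/2$ has probability
$O(p^{-4\gamma})$.

\paragraph{Two estimates at fixed imbalance.}
Let $m$ be the second largest of the four $|u_{ij}|$. Consider the shells
$V\le[m]<2V$, with $V=1,2,4,\dots$, and put $W=\max([k],V)$. The largest
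momentum $u_*$ satisfies $[u_*]\asymp W$. One of $v_1,v_2$ does not contain
$u_*$ and so has modulus at most $2m$. We eliminate $u_*$ with the delta
function, bound its density pointwise, and integrate over the other three
momenta. On each shell this gives
\begin{equation}
E_k({\bf1}_{\rm shell})\lesssim W^{-2-2\gamma}V^{-2\gamma}\,,\qquad
|v_i|\lesssim W\,,\qquad|v_1v_2|\lesssim VW\,,
\label{shell}
\end{equation}
and likewise for the $v_i'$.

The second estimate uses a cancellation. Let $j=1$ or $2$. Let $\Psi(u)$
satisfy $|\Psi|\lesssim W^j$ everywhere, and $|\nabla\Psi|\lesssim[k]^{j-1}$
where $m\le\epsilon|k|/8$. Then
\begin{equation}
|E_k(v_1v_2\Psi)|\lesssim[k]^{j-4\gamma}\ln(2[k])\,.
\label{cancel}
\end{equation}
Indeed, for $m>\epsilon|k|/8$ we have $W\asymp V\gtrsim[k]$, and (\ref{shell})
gives $\sum_VV^{j-4\gamma}\lesssim[k]^{j-4\gamma}$. For $m\le\epsilon|k|/8$,
fix which momentum is $u_*$. The other three range over a product of discs,
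with a measure that is even under their simultaneous reversal. One of
$v_1,v_2$ is odd under this reversal. The rest of the integrand, including the
density of $u_*$, has gradient $\lesssim[k]^{j-2-2\gamma}$. The symmetrized
integrand is therefore $\lesssim m^2[k]^{j-2-2\gamma}$. The integral of $m^2$
over the discs is $\lesssim[k]^{2-2\gamma}\ln(2[k])$, which proves
(\ref{cancel}).

\paragraph{Expansion of the kernel.}
We first average over $s$ and $s'$. As $I$ is linear, its average is $I$
evaluated at $q_i=v_i$, which is what $I$ means below. Put
$L=p_1-v_1=v_2-p_2$. The angular average of $1/(L-s)$ is $\theta(|L|-|s|)/L$.
For $|L|\ge\epsilon\mu/2$, the cutoff changes the average by
$O(\Lambda\mu^{-2-2\gamma})$.

Consider the region $m\le\epsilon\mu/4$. There $|L|\ge\epsilon\mu/2$, because
one of the $v_i$ has modulus at most $2m$. Also $W\lesssim\mu$ and
$|L-P|\lesssim W$. Using (\ref{id}) and (\ref{tail}), the averaged kernel is
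\begin{equation}
\bar K=I+R+\zeta+e\,,\qquad R=\frac{v_1v_2}{p_1p_2L}\,,\qquad
\zeta=-\frac{n_s\,\tau(P)}{\hat f(0)\,P}\,,\qquad|e|\lesssim W\mu^{-2-2\gamma}\,.
\label{Kbar}
\end{equation}
Here $n_s$ is the number of kicks in $s$. The term $e$ collects the effect of
the cutoff, the error in (\ref{tail}), and the difference between $\tau(L)/L$
and $\tau(P)/P$. Note that $\zeta$ comes from $|s|>|P|$, so an expansion in
powers of $s$ would miss it. The three terms obey
\[
|I|\lesssim W\mu^{-2}\,,\qquad|R|\lesssim VW\mu^{-3}\,,\qquad
|\zeta|\lesssim\mu^{-1-2\gamma}\,.
\]

Define $I_0=(v_1-zk)/P^2$ and $R_0=-v_1v_2/P^3$, so that
$|I-I_0|\lesssim W|k|\mu^{-3}$. We approximate $\bar K\bar K'^*$ by
\begin{equation}
\Phi=II'^*+(R_0+\zeta)I_0'^*+I_0(R_0'+\zeta')^*+\zeta\zeta'^*\,,
\label{Phi}
\end{equation}
and claim that
\begin{equation}
|E_k(\bar K\bar K'^*-\Phi)|\lesssim[k]^{-2\gamma}\mu^{-4-2\gamma}\ln(\mu/\Lambda)\,.
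\label{claim}
\end{equation}

For $m\le\epsilon\mu/4$, the difference consists of $RI'^*-R_0I_0'^*$, its
conjugate with the primes exchanged, and terms bounded by
$W^2\mu^{-4-2\gamma}+V^2W^2\mu^{-6}$. By (\ref{shell}), the last terms
contribute at most a constant times
\[
[k]^{-2\gamma}\sum_{V\lesssim\mu}
\big(V^{-2\gamma}\mu^{-4-2\gamma}+V^{2-2\gamma}\mu^{-6}\big)
\lesssim[k]^{-2\gamma}\mu^{-4-2\gamma}\ln\mu\,.
\]
For the first term we write
\[
RI'^*-R_0I_0'^*=\mu^{-6}v_1v_2\Psi\,,\qquad
\mu^{-6}\Psi=\Big(\frac1{p_1p_2L}+\frac1{P^3}\Big)I'^*-\frac{(I'-I_0')^*}{P^3}\,.
\]
The bracket is $O(W\mu^{-4})$ and its gradient is $O(\mu^{-4})$. So $\Psi$,
extended by zero to $m>\epsilon\mu/4$, meets the conditions of (\ref{cancel})
with $j=2$. Its contribution is $\lesssim\mu^{-6}[k]^{2-4\gamma}\ln\mu$, which
satisfies (\ref{claim}) because $[k]\lesssim\mu$ and $\gamma\le1$.

For $m>\epsilon\mu/4$ we have $W\asymp V\gtrsim\mu$, and we bound the two
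terms in (\ref{claim}) separately. Since $|\Phi|\lesssim V^3\mu^{-5}$, it
contributes $\mu^{-5}\sum_VV^{1-4\gamma}\lesssim\mu^{-4-4\gamma}$. Next,
$2|\bar K\bar K'|\le|\bar K|^2+|\bar K'|^2$, and the bound on the density of
$s$ gives $|\bar K|\lesssim\mu^{-1}+1/\max(|L|,\Lambda)$. The region has
measure $\lesssim\mu^{-2-4\gamma}$, so its part with $|L|\ge\epsilon\mu/2$
contributes $\lesssim\mu^{-4-4\gamma}$. If $|L|<\epsilon\mu/2$, the
independent momenta $v_1=p_1-L$ and $v_2=p_2+L$ are both of order $\mu$. Their
joint density is then $\lesssim\mu^{-4-4\gamma}$, and the integral over $L$
gives $\ln(\mu/\Lambda)$. The same applies to $\bar K'$. This proves
(\ref{claim}).

\paragraph{Color sums.}
It remains to evaluate $\av\Phi$. Put $\rho=\xi_2v_1-\xi_1v_2$ and
$D=\xi_2T_1-\xi_1T_2$. Then $T_1=\xi_1J+D$, $T_2=\xi_2J-D$, and
\begin{equation}
I=-\frac{\rho+k\big((\xi_1-z)P+z\bar zk\big)/P}{p_1p_2}\,,\qquad
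I_0=\frac{(\xi_1-z)k+\rho}{P^2}\,.
\label{Irho}
\end{equation}
The moments we need have degree at most three and converge by (\ref{shell}).
They are generated by the part of
$\exp(\alpha_1v_1+\alpha_2v_2+\beta\rho'^*)$ that is at most linear in each of
$\alpha_1,\alpha_2,\beta$. In (\ref{ode}) this amounts to dropping the first
two terms and differentiating the last at $r_1=r_2=r$, $r_1'=r_2'=0$. With
$T_\alpha=\alpha_1T_1+\alpha_2T_2$ and
$\bar\partial=-i(\partial_x-i\partial_y)$, we get
\begin{equation}
\dot X=-\Gamma\,J^eXJ^e-\partial\Gamma\,T_\alpha^eXJ^e
-\beta\,\bar\partial\Gamma\,J^eXD^e+\beta\,\nabla^2\Gamma\,T_\alpha^eXD^e\,.
\end{equation}
In the representation $\nu$ one has $T_i\cdot J=\xi_iC_a+\Delta_\nu/2$. The
first two terms therefore multiply that component of $X$ by $-h_\nu$, where
\[
h_\nu=C_\nu\Gamma+\partial\Gamma\sum_i\alpha_i\big(\xi_iC_a+\Delta_\nu/2\big)\,.
\]
At order $\beta^0$ we have $X\propto\Pi_a$, and
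$J^e\Pi_aD^e=\Pi_a\,J\cdot D=0$. Hence the third term drops out, and in the
fourth $T_\alpha$ may be replaced by $(\alpha_1-\alpha_2)D$. The solution is
\begin{equation}
{\rm tr}\,X(1)=e^{-h_a}+\beta(\alpha_1-\alpha_2)\nabla^2\Gamma
\sum_\nu w_\nu\int_0^1dt\,e^{-(1-t)h_a-th_\nu}\,,\qquad
w_\nu=\frac{{\rm tr}\,(\Pi_\nu D^e\Pi_aD^e)}{d_a}\,,
\end{equation}
where $\Pi_\nu$ projects on $\nu$. Reading off the coefficients and Fourier
transforming gives
\begin{equation}
\begin{gathered}
\av1=F\,,\qquad\av\rho=\av{\rho'^*}=0\,,\qquad\av{\rho\rho'^*}=G\,,\\
\av{v_1v_2}=\xi_1\xi_2\,k^2H\,,\qquad\av{v_1v_2\rho'^*}=(\xi_2-\xi_1)\,kY\,.
\end{gathered}
\label{mom}
\end{equation}

The factor $n_s/\hat f(0)$ in $\zeta$ acts on $Z$ as minus the derivative with
respect to $\Gamma(r_1-r_2)$. In (\ref{Phi}), $\zeta$ multiplies only primed
quantities, so this derivative is taken at $r_1=r_2$. The last term of
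(\ref{ode}) then acts from the left only through $J$, which preserves the
range of $\Pi_a$. On that range the first term is $-\kappa\Gamma(r_1-r_2)X$.
Thus $\zeta$, and likewise $\zeta'$, may be replaced by $-\kappa\tau(P)/P$.
Inserting this and Eqs.~(\ref{Irho}), (\ref{mom}) into (\ref{Phi}), we obtain
$\av\Phi=\Si+\So+\Se$, with the terms given in (\ref{itmd})--(\ref{even}).

To find the weights, use $D=T_1-\xi_1J$ and
$T_1^eT_1^{e'}T_1^e=(C_c-N_c/2)T_1^{e'}$. They give
\begin{equation}
\sum_\nu w_\nu=C_c-\xi_1^2C_a\,,\qquad\sum_\nu w_\nu\Delta_\nu=N_c\kappa\,.
\label{sum}
\end{equation}
For $q\bar q$ these two equations fix both weights. For $qg$ the fundamental
representation has zero weight, since $\Pi_aD\Pi_a\propto J\Pi_a$ by the
Wigner-Eckart theorem and $\Pi_aJ\cdot D=0$. Then (\ref{sum}) fixes the other
two. For $gg$ the operator $D$ is odd under exchange of the gluons, so only
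the four symmetric representations occur. The singlet is mapped by $D$ into
the range of $\Pi_a$, which gives the weight $N_c/(N_c^2-1)$. The identity
${\rm tr}\,(T^aT^bd^c)=\frac{N_c}2d^{abc}$ for adjoint matrices gives $N_c/4$
for the symmetric adjoint. Again (\ref{sum}) fixes the other two. This
reproduces the table.

Finally, the transform of $\nabla^2\Gamma$ is $|q|^2f$. For $C>0$, the
transform of $e^{-C\Gamma}$ is a positive measure bounded below by its
one-kick term $Ce^{-C\hat f(0)}f$. The lower bound in (\ref{hypB}) and the
upper bound (\ref{shell}) then give, for $k\neq0$,
\begin{equation}
F\asymp[k]^{-2-2\gamma}\,,\qquad G\asymp[k]^{-2\gamma}\,,\qquad
\Si\asymp\mu^{-4}[k]^{-2\gamma}\,.
\label{size}
\end{equation}
The right side of (\ref{claim}) is therefore $\lesssim{\cal E}\,\Si$, which
completes the proof of (\ref{main}).

\paragraph{Size of the corrections.}
The function $k^2H$ is continuous, being a convolution of $qf$ with itself and
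with a finite measure. Its phase is that of $\pm k^2$, so it vanishes as
$k\to0$, whereas $F$ does not. Also $\tau\asymp\mu^{-2\gamma}$ and
$\kappa\ne0$. At sufficiently small fixed $k$, the curly bracket in
(\ref{odd}) is thus a linear function of $z$ with slope of size
$\mu^{2-2\gamma}$. Restoring $Q_s$, we find
\begin{equation}
\frac{|\So|}{\Si}\asymp\Big(\frac{Q_s}\mu\Big)^{2\gamma-1}\,,\qquad
\frac{\Se}{\Si}\asymp\Big(\frac{Q_s}\mu\Big)^{4\gamma-2}\frac{Q_s^2}{Q_s^2+|k|^2}\,.
\label{ratios}
\end{equation}
The first relation holds at such $k/Q_s$, for generic $z$ and angle between
$k$ and $P$. The second holds throughout (\ref{dom}). The exponent $2\gamma-1$
implied by (\ref{resA}) is therefore attained by Gaussian targets in every
channel.

As a check of (\ref{odd}), take $g\to q\bar q$ at large $N_c$ with
$\Gamma\propto|r|^2$, where formally $\tau=0$ and $H=F$. Put
$\delta=\frac12-z$. Eq.~(2.31) of \cite{FMW} gives $\Sc$ as $F$ times the mean
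of $|v|^2/(|P|^2|P-v|^2)$, where $v$ is Gaussian with mean $\delta k$ and
variance $G/F$. Its first subleading term is
$(4\delta G+2\delta^3|k|^2F)\,k\cdot P/|P|^6$. The expansion of (\ref{itmd})
exceeds this by $\frac12\delta|k|^2F\,k\cdot P/|P|^6$, and (\ref{odd}) cancels
the excess exactly.

\paragraph{Nuclear modification factors.}
The observables of \cite{vH,Kutak} are the azimuthal angle between the jets
and the transverse momenta of the leading and subleading jet. Their bins are
invariant under $p_1\leftrightarrow p_2$ at fixed rapidities. Consider any
such bin inside (\ref{dom}), without the elastic point $k=0$. Assume that
$\ln f_{a/p}$ has a bounded derivative in $\ln x_1$ over the bin, and that
$\partial f/\partial\ln x_2$ obeys the upper bounds in (\ref{hypB}) in
absolute value.

The exchange keeps $k$ fixed and sends $P$ to $-P+O(|k|)$. It changes $\ln z$,
$\ln\bar z$ and $\ln x_{1,2}$ by $O(|k|/\mu)$. By (\ref{size}), and by
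(\ref{cancel}) with $j=1$, each term of $\So$ is bounded by a constant times
\[
\mu^{-3-2\gamma}[k]^{-1-2\gamma}+\mu^{-5}[k]^{1-4\gamma}\ln(2[k])\,.
\]
The same bound holds for the derivative in $\ln x_2$, because these upper
bounds use only the decay and evenness of the densities. Since $\So$ is odd in
$P$, its contributions to (\ref{xs}) at the two exchanged points cancel up to
$|k|/\mu$ times this bound. What is left is $\lesssim{\cal E}\,\Si$.

Let $\eta=\sigma_{\rm even}/\sigma_{\rm ITMD}>0$ be the ratio of the
contributions of (\ref{even}) and (\ref{itmd}) to the bin. For
$R_{\rm pPb}=\sigma^{p+Pb}/(A\,\sigma^{p+p})$ we conclude that
\begin{equation}
R_{\rm pPb}^{\rm CGC}=R_{\rm pPb}^{\rm ITMD}\;
\frac{1+\eta_{\rm Pb}}{1+\eta_{\rm p}}\;
\big(1+O({\cal E}_{\rm Pb}+{\cal E}_{\rm p})\big)\,.
\label{RpA}
\end{equation}
For $\gamma=1$, Eq.~(\ref{ratios}) puts $\eta$ inside the error. The ITMD
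value of $R_{\rm pPb}$ is then accurate to $(Q_s/P_t)^2\ln(P_t/\Lambda)$,
although the fully differential cross section is accurate only to $Q_s/P_t$.
For $\gamma<1$, ITMD underestimates the back-to-back peak on each target by a
relative amount of order $(Q_s/P_t)^{4\gamma-2}$. At $\gamma=0.63$ this is
roughly $(Q_s/P_t)^{1/2}$, and Eq.~(\ref{RpA}) restores the missing term.

\section{Conclusions}

We have derived the leading genuine power corrections to ITMD factorization
for forward di-jets, for all channels and at finite $N_c$. For Gaussian
targets, Eq.~(\ref{main}) lowers the uniform relative error from
$(Q_s/P_t)^{2\gamma-1}$ to $(Q_s/P_t)^{2\gamma}\ln(P_t/\Lambda)$, and it
requires only Fourier transforms of functions of the dipole. The largest
correction is odd in $k\cdot P$ and cancels in the standard observables. The
next one is positive and enters $R_{\rm pPb}$ through Eq.~(\ref{RpA}). For
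general targets, Eq.~(\ref{resA}) bounds the error of ITMD in terms of the
mean square dipole amplitude.

These statements compare ITMD with the eikonal CGC cross section at leading
order, so Sudakov logarithms and other radiative corrections are not included.
We have not evaluated the constants in the bounds. The one in (\ref{main})
depends on $C_0$, and hence on the ratio of $Q_s$ to the screening scale. The
size of the new terms for specific LHC cuts requires a numerical study with a
fitted dipole.

\begin{thebibliography}{99}
\bibitem{CGC} F.~Gelis, E.~Iancu, J.~Jalilian-Marian and R.~Venugopalan,
Ann.\ Rev.\ Nucl.\ Part.\ Sci.\ {\bf60} (2010) 463.
\bibitem{Marquet} C.~Marquet, Nucl.\ Phys.\ A {\bf796} (2007) 41.
\bibitem{AM} J.~L.~Albacete and C.~Marquet,
Phys.\ Rev.\ Lett.\ {\bf105} (2010) 162301.
\bibitem{LM} T.~Lappi and H.~M\"antysaari, Nucl.\ Phys.\ A {\bf908} (2013) 51.
\bibitem{Kotko} P.~Kotko, K.~Kutak, C.~Marquet, E.~Petreska, S.~Sapeta and
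A.~van Hameren, JHEP {\bf1509} (2015) 106.
\bibitem{DMXY} F.~Dominguez, C.~Marquet, B.~W.~Xiao and F.~Yuan,
Phys.\ Rev.\ D {\bf83} (2011) 105005.
\bibitem{vH} A.~van Hameren, P.~Kotko, K.~Kutak, C.~Marquet, E.~Petreska and
S.~Sapeta, JHEP {\bf1612} (2016) 034.
\bibitem{Kutak} K.~Kutak, proceedings of ICHEP 2016, arXiv:1701.00371.
\bibitem{ABK} T.~Altinoluk, R.~Boussarie and P.~Kotko, arXiv:1901.01175.
\bibitem{AB} T.~Altinoluk and R.~Boussarie, arXiv:1902.07930.
\bibitem{FMW} H.~Fujii, C.~Marquet and K.~Watanabe, arXiv:2006.16279.
\bibitem{BMSS} R.~Boussarie, H.~M\"antysaari, F.~Salazar and B.~Schenke,
arXiv:2106.11301.
\bibitem{ABCM} T.~Altinoluk, G.~Beuf, A.~Czajka and C.~Marquet,
arXiv:2410.00612.
\bibitem{MSTTY} S.~Mukherjee, V.~V.~Skokov, A.~Tarasov, S.~Tiwari and F.~Yao,
arXiv:2602.15137.
\bibitem{CS} P.~Caucal and F.~Salazar, arXiv:2610.26004.
\bibitem{NSS} N.~N.~Nikolaev, W.~Sch\"afer and G.~Schwiete,
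arXiv:hep-ph/0009038.
\bibitem{NSZZ} N.~N.~Nikolaev, W.~Sch\"afer, B.~G.~Zakharov and V.~R.~Zoller,
arXiv:hep-ph/0303024 and arXiv:hep-ph/0504057.
\bibitem{MV} L.~McLerran and R.~Venugopalan, Phys.\ Rev.\ D {\bf49} (1994) 2233.
\bibitem{MT} A.~H.~Mueller and D.~N.~Triantafyllopoulos,
Nucl.\ Phys.\ B {\bf640} (2002) 331.
\bibitem{CKS} F.~Cougoulic, P.~Korcyl and T.~Stebel, arXiv:2603.15243.
\bibitem{Young} L.~C.~Young, Acta Math.\ {\bf67} (1936) 251.
\end{thebibliography}
\end{document}
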